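# O-minimality of generalized quasianalytic algebras without fiber cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guénet proved that generalized quasianalytic algebras with weakly smooth germs generate o-minimal, model complete expansions of the real field. We give a short proof from the axioms, including the monomialization and complement theorems that it needs. It uses no trees of blow-ups, no dimension theory and no fiber cutting. It also removes the finite-fiber condition from Guénet's hypothesis.

## 1. Introduction

**Previous results.** Rolin and Servi [RS, Theorem A] proved that a family $\mathcal A$ of generalized quasianalytic algebras generates an o-minimal, model complete structure. This unified earlier results such as those of [DS] and [RSW]. They assume that the germ of each function at every point of its domain is again in the class. That assumption excludes the structure of Le Gal and Rolin [LR], which has no smooth cell decomposition.

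Guénet treated this example in [G1] and then proved the general theorem [G2, Theorem 2.29]. To my knowledge, his is the only proof in this generality. Its stages are:

1. a strengthening of the monomialization theorem of [RS];
2. parametrization by diffeomorphisms, refined until a given projection has constant rank;
3. a dimension formula for fibers;
4. local and global fiber cutting;
5. an induction that replaces arbitrary projections by projections with finite fibers;
6. an appeal to Gabrielov's theorem of the complement [DS, Theorem 2.7].

**What is new.** We show that it is enough to cover sets by images of cubes, with no injectivity or rank condition on the maps. This simplifies both halves of the proof.

- The covering needs monomialization only along one ultrafilter at a time. We follow a single sequence of substitutions and never have to invert it (§§3–4).
- Sard's theorem on the faces of a cube shows that projections are open outside a small set, even at boundary points (Lemma 6). The complement theorem follows directly, with no prior uniform bound on fibers (§5). Stages 3–5 and the refinement in stage 2 disappear.

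Sard's theorem requires only finitely many derivatives, so the lack of smooth representatives costs nothing.

**Credit for ideas.** The Tschirnhaus induction and the ordering of monomials in §3 adapt [BM], [DS] and [RS]. Uniformizing along one valuation and then using compactness goes back to Zariski. Rambaud [R] and Nowak [N] used model-theoretic and nonstandard methods for smooth quasianalytic classes. Enclosing a boundary in a small closed set and decomposing along that set follows Wilkie [W].

**External results.** We use Fubini's theorem, the Tarski–Seidenberg theorem, the existence of ultrafilters, and three further classical facts.

- *Dickson's lemma.* A subset of a finite product of well-ordered sets has finitely many minimal elements for the componentwise order, and each of its elements lies above one of them.
- *Sard's theorem* [S]. Let $1\le e\le d$ and $n\ge1$. A $C^d$ map from an open subset of $\mathbb R^e$ to $\mathbb R^n$ sends the set where its rank is less than $n$ to a null set, meaning a set of Lebesgue measure zero.
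- *Implicit functions with a continuous parameter.* Let $u$ range over an open subset of $\mathbb R^n$ and $p$ over a metric space. Suppose that $F(u,p)\in\mathbb R^n$ and $\partial_uF$ are continuous, $F(u_0,p_0)=0$, and $\partial_uF(u_0,p_0)$ is invertible. Then $F(u,p)=0$ has a continuous solution $u(p)$ near $p_0$ with $u(p_0)=u_0$.

## 2. Setting and statement

The variables $x=(x_1,\dots,x_m)$ are nonnegative, and the variables $y=(y_1,\dots,y_n)$ are real. For $r\in(0,\infty)^{m+n}$, let $\mathcal A_{m,n,r}$ be an algebra of continuous functions on
$$\prod_{i\le m}[0,r_i)\times\prod_{j\le n}(-r_{m+j},r_{m+j}).$$
These algebras contain the real polynomials and are stable under decreasing $r$. Write $\mathcal A_{m,n}$ for the algebra of their germs at $0$, and put $\mathcal A_m=\mathcal A_{m,0}$.

Let $\mathbb R[[X^*,Y]]$ be the ring of series $\sum_\alpha X^\alpha F_\alpha(Y)$, with $F_\alpha\in\mathbb R[[Y]]$, such that $\{\alpha:F_\alpha\ne0\}$ lies in a product of well-ordered subsets of $[0,\infty)$. Exponents are compared componentwise. We assume the following.

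**(A1)** There are injective $\mathbb R$-algebra homomorphisms $T:\mathcal A_{m,n}\to\mathbb R[[X^*,Y]]$. Put $E=\mathbb N$ if all exponents occurring in their images are integers. Otherwise let $E$ be the nonnegative part of the field these exponents generate. The germs $x_i^e$ ($e\in E$) and $y_j$ belong to $\mathcal A_{m,n}$, with expansions $X_i^e$ and $Y_j$.

**(A2)** The algebras of germs are stable under adding dummy variables, permuting the $x$-variables, setting an $x$-variable to $0$, and the four substitutions below. The map $T$ commutes with all these operations.

- **(S1)** $y\mapsto g(x,x',y')$, where $g\in(\mathcal A_{m+m',n'})^n$ and $g(0)=0$.
- **(S2)** $x_i\mapsto x_i^e$, where $0<e\in E$.
- **(S3)** $x_i\mapsto x_ix_j$, where $i\ne j$.
- **(S4)** $x_i\mapsto x_j(\lambda+z)$, where $i\ne j$, $\lambda>0$, and $z$ is a new $y$-variable that replaces $x_i$.

**(A3)** If $Tf=X^\alpha Y^\beta G$ with $\alpha\in E^m$ and $\beta\in\mathbb N^n$, then $f=x^\alpha y^\beta g$ for some $g\in\mathcal A_{m,n}$ with $Tg=G$.

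**(A4)** If $f\in\mathcal A_{m,1}$, $f(0)=0$ and $\partial_yf(0)\ne0$, then $f(x,h(x))=0$ for some $h\in\mathcal A_m$ with $h(0)=0$.

These conditions follow from the local axioms of [G2], which are [RS, 1.8, 1.11, 1.15] without the $C^1$ assumption. Two cases are not listed explicitly there. Both follow because two $x$-variables can be identified, by (S4) with $\lambda=1$ followed by $z\mapsto0$.

- To let $g$ depend on $x$ in (S1), use a second copy of $x$ and then identify the copies.
- To get (S2) when $E=\mathbb N$, substitute $x_i\mapsto x_ix'$ a total of $e-1$ times and then identify $x'$ with $x_i$.

A **$\Lambda$-set** is a bounded set $A\subseteq\mathbb R^n$ with the following property. For every $c\in\mathbb R^n$ and $\sigma\in\{\pm1\}^n$, there are finitely many germs in $\mathcal A_n$ whose signs ($+$, $-$ or $0$) at any sufficiently small $x\in[0,\infty)^n$ determine whether $c+\sigma x\in A$. Here $\sigma x=(\sigma_ix_i)_i$. This agrees with the definition in [G2], since a sum of squares combines several equations into one.

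A **sub-$\Lambda$-set** is a coordinate projection of a $\Lambda$-set. Let $\Sigma$ be the class of sub-$\Lambda$-sets. Our only global hypothesis is:

**(G)** The graph of every $f\in\mathcal A_{m,n,r}$ belongs to $\Sigma$.

Let $\mathbb R_{\mathcal A}$ be the ordered real field expanded by all these functions, each extended by $0$ outside its domain.

> **Theorem.** Under (A1)–(A4) and (G), the structure $\mathbb R_{\mathcal A}$ is o-minimal and model complete. Its bounded definable sets are exactly the sub-$\Lambda$-sets.

This contains [G2, Theorem 2.29], which assumes in addition that each graph is the image of a $\Lambda$-set under a projection *with finite fibers*. In the setting of [G2] the functions are bounded, so (G) is also necessary for the last assertion.

We first record some routine consequences of the axioms (compare [RS, 1.17]).

**Lemma 1.** Let $f\in\mathcal A_{m,n}$.

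(a) The constant term of $Tf$ is $f(0)$.

(b) If $z$ is one of the $y$-variables, then $f=f|_{z=0}+zh$ with $h\in\mathcal A_{m,n}$.

(c) The derivatives $\partial f/\partial y_j$ and
$$\delta_if:=\frac{d}{dz}\Big|_{z=0}f(x_1,\dots,x_i(1+z),\dots,x_m,y)$$
exist at all points near $0$ and belong to $\mathcal A_{m,n}$.

(d) For $\lambda>0$ and $e\in E$, the germ $(\lambda+z)^e$ belongs to $\mathcal A_{0,1}$.

*Proof.* For (a), set all variables to $0$. For (b), apply (A3) to $f-f|_{z=0}$.

For (c), replacing $y_j$ by $y_j+z$ gives a germ in $\mathcal A_{m,n+1}$ by (S1). So does replacing $x_i$ by $x_i(1+z)$, by (S4) with a dummy variable. Apply (b) to this germ. Since $h$ is continuous, the derivative at $z=0$ is $h|_{z=0}$.

For (d), apply (S4) to $x_i^e$ and divide by $x_j^e$ using (A3). ∎

The **order** of $f\in\mathcal A_{m,1}$ is the order of the series $(Tf)(0,Y)$. By (A1)–(A3) and (a), it is the usual vanishing order of $f(0,y)$ at $y=0$.

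## 3. Monomialization along an ultrafilter

Fix an ultrafilter $\mathcal U$ on a set $S$. Functions on $S$ need only be defined on a member of $\mathcal U$, and relations between them are required to hold on a member of $\mathcal U$. With this convention, every real function on $S$ is positive, negative or zero, and has a limit in $[-\infty,\infty]$.

An **infinitesimal point** is a map $a:S\to(0,\infty)^m\times\mathbb R^n$ with limit $0$. Germs can be evaluated at $a$.

A **move** at $a$ is a substitution $\rho$ of one of the types (S1)–(S4), together with an infinitesimal point $b$ such that $\rho(b)=a$. We require that $\rho$ not increase the total number of variables. After a move we write $a$ for $b$, $f$ for $f\circ\rho$, and $x,y$ for the new variables.

A germ is **normal** if it is $0$ or has the form $x^\alpha u$, where $\alpha\in E^m$, $u\in\mathcal A_{m,n}$ and $u(0)\ne0$. We call $\alpha$ its exponent. Two observations will be used repeatedly.

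**(N)** *Moves preserve normality and inequalities $\alpha\le\beta$ between exponents.* A move turns $x^\alpha u$ into $x^{L\alpha}u'$ with $u'(0)\neq0$, where the matrix $L$ has entries in $E$ and depends only on the move. For (S4) this uses Lemma 1(d). For (S2) and (S3), $L$ is invertible and $x^\alpha$ becomes exactly $x^{L\alpha}$.

**(R)** *Any $y$-variable can be removed by a move (S1).* If $y_j(a)=0$, substitute $y_j\mapsto0$. Otherwise substitute $y_j\mapsto\pm x'$, with the sign of $y_j(a)$, where $x'$ is a new $x$-variable.

**Lemma 2.** Given finitely many nonzero normal germs, finitely many moves of types (S2)–(S4) make their exponents totally ordered.

*Proof.* By (N), it suffices to treat two exponents. Let $\gamma$ be their difference. If they are incomparable, choose $i,j$ with $\gamma_i>0>\gamma_j$. After the moves $x_i\mapsto x_i^{-\gamma_j}$ and $x_j\mapsto x_j^{\gamma_i}$, the new difference satisfies $\gamma_i+\gamma_j=0$.

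Exchange $i$ and $j$ if necessary so that $\lambda=\lim a_i/a_j$ is finite. Use (S3) if $\lambda=0$ and (S4) if $\lambda>0$. In both cases the new coordinate of the point is $a_i/a_j-\lambda$. The entry $\gamma_j$ becomes $0$, and no new nonzero entry appears. So the process terminates. ∎

**Proposition 3.** Given an infinitesimal point and finitely many germs in $\mathcal A_{m,n}$, finitely many moves make all the germs normal.

*Proof.* We induct on a bound $N$ for $m+n$. The case $N=0$ is trivial. By (N), we may treat the germs one at a time. Let $f\ne0$ be one of them.

**Step 1: $n=1$ and $f$ has finite order $k$.** We induct on $k$. If $k=0$, then $f$ is normal.

For $k\ge1$, apply (A4) to $\partial_y^{k-1}f$ to obtain $h$, and make the move $y\mapsto y+h(x)$. Now $\partial_y^{k-1}f(x,0)=0$. Repeated use of Lemma 1(b) gives the Taylor expansion
$$f=y^ku(x,y)+\sum_{i=2}^k c_i(x)\,y^{k-i},\qquad u(0)\ne0,\quad c_i(0)=0,$$
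with $u\in\mathcal A_{m,1}$ and $c_i\in\mathcal A_m$.

Next we make moves that leave $y$ alone, removing any new $y$-variables by (R). Such moves preserve the form of this expansion. First make the $c_i$ normal, by the induction on $N$. Then substitute $x_j\mapsto x_j^{k!}$ for every $j$, so that each nonzero $c_i$ has an exponent $i\beta_i$ with $\beta_i\in E^m$. Finally apply Lemma 2 to the monomials $x^{\beta_i}$. We obtain
$$f=y^ku+\sum_{i\in J}x^{i\beta_i}u_i(x)\,y^{k-i},\tag{1}$$
where $J\subseteq\{2,\dots,k\}$, $u_i(0)\ne0$, and the $\beta_i$ are nonzero and totally ordered.

If $J$ is empty, removing $y$ by (R) makes $f$ normal. Otherwise put
$$\beta=\min_{i\in J}\beta_i,\qquad \lambda=\lim y(a)/x(a)^\beta.$$

*Suppose $\lambda$ is finite.* Make the move $y\mapsto x^\beta(\lambda+y)$, which is of type (S1) because $\beta\ne0$. Then $f=x^{k\beta}g$, where $g\in\mathcal A_{m,1}$ and
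$$g(0,y)=P(\lambda+y),\qquad P(w)=u(0)w^k+\sum_{i\in J,\ \beta_i=\beta}u_i(0)\,w^{k-i}.$$
The polynomial $P$ has no term in $w^{k-1}$ and is not a monomial. So it has no root of multiplicity $k$, and $g$ has order less than $k$. By induction on $k$ we can make $g$ normal. Then $f$ is normal by (N).

*Suppose $\lambda$ is infinite.* By (R) and Lemma 2, we can turn $y$ and $x^\beta$ into nonzero normal germs with comparable exponents $\mu$ and $\nu$, respectively. If $\mu\ge\nu$, their ratio at $a$ would be bounded. Hence $\nu\ge\mu$ and $\nu\ne\mu$. The first term of (1) now has exponent $k\mu$, and the term indexed by $i$ has exponent at least $k\mu+i(\nu-\mu)$. Factoring out $x^{k\mu}$ shows that $f$ is normal.

**Step 2: the general case.** We induct on $m$. Write $Tf=\sum X^\alpha F_\alpha(Y)$. By (A1) and Dickson's lemma, the set $\{\alpha:F_\alpha\ne0\}$ is nonempty and has finitely many minimal elements. Apply Lemma 2 to the corresponding monomials. If a move (S4) occurs, then $m$ decreases and we are done by induction.

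Otherwise the expansion of $f$ has become $\sum X^{L\alpha}F_\alpha(Y)$, with $L$ injective and order preserving. Among the exponents that occur there is now a least one, $L\alpha_0$. By (A3),
$$f=x^{L\alpha_0}g,\qquad (Tg)(0,Y)=F_{\alpha_0}(Y)\ne0.$$
By (N), it suffices to make $g$ normal. If $n=0$, then $g(0)\ne0$ and we are done. If $n\ge1$, an invertible linear change of $y$ makes $(Tg)(0,\dots,0,Y_n)\ne0$. Remove $y_1,\dots,y_{n-1}$ by (R) and apply Step 1. ∎

## 4. Covering by cubes

A **chart** consists of a cube $Q=(0,\varepsilon)^d$, with $d\ge0$, and a map $\varphi:[0,2\varepsilon)^d\to\mathbb R^n$. We require that the components of $\varphi$, and their derivatives $\delta_{j_1}\cdots\delta_{j_l}\varphi_i$ for $l\le d$, belong to $\mathcal A_{d,0,(2\varepsilon,\dots,2\varepsilon)}$. The **image** of the chart is $\varphi(Q)$. The map $\varphi$ need not be injective.

Only finitely many derivatives are involved. So by Lemma 1(c), every tuple of germs in $\mathcal A_d$ gives a chart for all sufficiently small $\varepsilon$.

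**Proposition 4.** Every $A\in\Sigma$ is a finite union of images of charts.

*Proof.* A coordinate projection of a chart is a chart, so we may assume that $A$ is a $\Lambda$-set. Suppose the conclusion fails. Then the sets $A\setminus\varphi(Q)$, for charts with $\varphi(Q)\subseteq A$, have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $A$ containing all of them.

Since $A$ is bounded, $\mathcal U$ has a limit $c$. Choose $\sigma$ so that $s=c+\sigma x(s)$ with $x(s)\ge0$ for $\mathcal U$-almost all $s\in A$. Take germs $f_1,\dots,f_q$ whose signs determine whether $c+\sigma x\in A$.

Set to $0$ the variables $x_i$ for which $x_i(s)=0$ almost everywhere. The remaining coordinates of $x(s)$ form an infinitesimal point. Apply Proposition 3 to the $f_i$, and then remove all $y$-variables by (R). These moves turn $c+\sigma x$ into a tuple $\varphi$ of germs in some $\mathcal A_d$. They also give an infinitesimal point $b$, with positive coordinates, such that $\varphi(b(s))=s$ almost everywhere.

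For small $\varepsilon$, the pair $(Q,\varphi)$ is a chart and the normal germs $f_i$ have constant signs on $Q$. Hence $\varphi(Q)$ is contained in $A$ or disjoint from it. But $b(s)\in Q$, and so $s\in\varphi(Q)$, for almost all $s\in A$. Thus $\varphi(Q)\subseteq A$ and $\varphi(Q)\in\mathcal U$. This contradicts the choice of $\mathcal U$. ∎

**Lemma 5.** (a) The class $\Sigma$ contains the bounded semialgebraic sets. It is closed under finite unions, finite intersections, products, coordinate permutations and coordinate projections.

(b) If $A\in\Sigma$, then $\overline A\in\Sigma$, and $A$ has finitely many connected components, each in $\Sigma$.

*Proof.* (a) By definition, the $\Lambda$-sets include the bounded semialgebraic sets and are closed under finite unions, products and permutations. The same follows for $\Sigma$, which is also closed under projections. If $A$ and $B$ are projections of $\Lambda$-sets $A'$ and $B'$, then $A\cap B$ is a projection of the $\Lambda$-set $\{(x,u,v):(x,u)\in A',\ (x,v)\in B'\}$.

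(b) Write $A=\bigcup\varphi_i(Q_i)$ by Proposition 4. The sets $\varphi_i(Q_i)$ and $\varphi_i(\overline{Q_i})$ are in $\Sigma$ by (G) and (a). The former are connected, so each component of $A$ is a union of some of them. The latter have union $\overline A$. ∎

We use (a) without further comment in the following form. A set is in $\Sigma$ if it is defined from members of $\Sigma$ and semialgebraic conditions using "and", "or" and "there exists", with all variables bounded.

## 5. Complements

The next lemma replaces fiber cutting.

**Lemma 6.** Let $n\ge1$ and $k\ge0$. Let $\pi:\mathbb R^{n+k}\to\mathbb R^n$ be the projection, and let $A\subseteq\mathbb R^{n+k}$ be in $\Sigma$. There is a compact null set $Z_A\subseteq\mathbb R^n$ in $\Sigma$ with the following property:

*If $p\in\overline A$, $\pi(p)\notin Z_A$ and $V$ is a neighborhood of $p$, then $\pi(A\cap V)$ is a neighborhood of $\pi(p)$.*

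In particular, when $k=0$ the set $Z_A$ contains the boundary of $A$.

*Proof.* The assertion passes to finite unions. So by Proposition 4 we may assume that $A=\varphi(Q)$ for a chart with $Q=(0,\varepsilon)^d$. Put $\psi=\pi\circ\varphi$, and define
$$C=\Big\{t\in\overline Q:\ \operatorname{rank}\big((\varepsilon-t_j)\,\delta_j\psi_i(t)\big)_{i\le n,\ j\le d}<n\Big\},\qquad Z_A=\psi(C).$$
These sets are compact, and they belong to $\Sigma$ by (G).

The $j$th column of the matrix vanishes when $t_j\in\{0,\varepsilon\}$. Otherwise it is the positive multiple $t_j(\varepsilon-t_j)\,\partial\psi/\partial t_j$ of the $j$th partial derivative. So $C$ is the union, over the finitely many open faces of $\overline Q$ (including $Q$ and the vertices), of the sets where the restriction of $\psi$ to that face has rank less than $n$. These restrictions are $C^d$, because on a face the $\delta_j$ in the free variables are the partial derivatives in the coordinates $\log t_j$. By Sard's theorem, $Z_A$ is null.

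Now let $p$ and $V$ be as in the statement. Then $p=\varphi(t)$ for some $t\in\overline Q\setminus C$. Choose $n$ independent columns of the matrix at $t$. After reordering coordinates, we have
$$t=(u_0,v_0)\in(0,\varepsilon)^n\times[0,\varepsilon]^{d-n},$$
with $\partial_u\psi(u_0,v_0)$ invertible. Both $\psi$ and $\partial_u\psi$ are continuous on this product.

The implicit function theorem gives a continuous solution $u(w,v)$ of $\psi(u,v)=w$ for $(w,v)$ near $(\pi(p),v_0)$, with $u(\pi(p),v_0)=u_0$. Fix $v$ in the *open* cube $(0,\varepsilon)^{d-n}$, sufficiently close to $v_0$. Then for all $w$ near $\pi(p)$, the point $\varphi(u(w,v),v)$ lies in $A\cap V$ and projects to $w$. ∎

**Lemma 7.** Let $n\ge1$, and let $K\subseteq\mathbb R^{n+1}$ be a compact null set in $\Sigma$. There is a compact null set $Z\subseteq\mathbb R^n$ in $\Sigma$ such that, over each connected set $B\subseteq\mathbb R^n\setminus Z$, the set $K$ is the union of the graphs of finitely many continuous functions $g_1<\dots<g_q$ on $B$.

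*Proof.* Write $K_x=\{y:(x,y)\in K\}$, and put
$$D=\{(x,y'-y):\ y,y'\in K_x,\ y<y'\},\qquad F=\{x:(x,0)\in\overline D\}.$$
Both sets are in $\Sigma$ by Lemma 5. Apply Lemma 6 with $k=1$, and let $Z=Z_K\cup Z_D\cup F$. This is a compact member of $\Sigma$.

Let $x\in F\setminus Z_D$. By Lemma 6 at the point $(x,0)$, the fiber $D_x$ contains arbitrarily small positive numbers. So $K_x$ is infinite. Since $K_x\in\Sigma$, it contains an interval by Lemma 5(b). As $K$ is null, Fubini's theorem shows that such $x$ form a null set. Hence $Z$ is null.

Fix $x_0\notin Z$. Since $x_0\notin F$, there is $\eta_0>0$ such that, for $x$ near $x_0$, distinct points of $K_x$ are more than $2\eta_0$ apart. In particular $K_{x_0}$ is a finite set $\{y_1<\dots<y_q\}$.

Let $0<\eta\le\eta_0$, and let $x$ be sufficiently close to $x_0$. By compactness of $K$, the disjoint intervals $(y_i-\eta,y_i+\eta)$ cover $K_x$. Each contains at least one point of $K_x$ because $x_0\notin Z_K$, and at most one by the choice of $\eta_0$.

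So outside $Z$ the size of $K_x$ is finite and locally constant, and its $i$th point depends continuously on $x$. The lemma follows. ∎

Put $I=(-1,1)$. Call $W\subseteq\mathbb R^n$ **thin** if some projection that forgets one coordinate is injective on $W$. Call $W$ **compatible** with $A$ if it is contained in $A$ or disjoint from $A$.

**Proposition 8.** Let $n\ge1$, and let $A\subseteq I^n$ be in $\Sigma$. Then $I^n$ is a finite union of members of $\Sigma$, each compatible with $A$ and each open or thin. In particular, $I^n\setminus A\in\Sigma$.

*Proof.* For $n=1$, the set $A$ is a finite union of points and intervals by Lemma 5(b), and the assertion follows. Assume it for $n$, and let $A\subseteq I^{n+1}$.

Every thin set $W\subseteq I^{n+1}$ in $\Sigma$ splits into two thin members of $\Sigma$ that are compatible with $A$. Indeed, $W\cap A\in\Sigma$. If $p:I^{n+1}\to I^n$ is a coordinate projection that is injective on $W$, then
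$$W\setminus A=\{w\in W:\ p(w)\in I^n\setminus p(W\cap A)\},$$
which is in $\Sigma$ by induction. So it suffices to cover $I^{n+1}$ by finitely many of its subsets in $\Sigma$, each of which is thin, or else open and compatible with $A$.

By Lemma 6, the boundary of $A$ lies in a compact null set $K\in\Sigma$. Intersect $K$ with $\overline I^{\,n+1}$ and add the two faces $\overline I^{\,n}\times\{\pm1\}$. Take $Z$ from Lemma 7 for this $K$.

By induction, cover $I^n$ by finitely many open or thin sets $B\in\Sigma$ that are compatible with $Z\cap I^n$. The open ones are disjoint from $Z$, since $Z$ is null. By Lemma 5(b), we may assume that they are connected.

If $B$ is thin, so is $B\times I$.

If $B$ is open and connected, then over $B$ the set $K$ consists of the graphs of continuous functions $-1=g_1<\dots<g_q=1$. The graph of $(g_1,\dots,g_q)$ is
$$\{(x,y_1,\dots,y_q):\ x\in B,\ y_1<\dots<y_q,\ (x,y_i)\in K\text{ for all }i\},$$
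so it belongs to $\Sigma$. Hence $B\times I$ is the union of the following members of $\Sigma$:

- the graphs of $g_2,\dots,g_{q-1}$, which are thin;
- the bands $\{(x,y):x\in B,\ g_i(x)<y<g_{i+1}(x)\}$.

Each band is open and connected and misses the boundary of $A$. It is therefore compatible with $A$. ∎

## 6. Proof of the theorem

Let $\tau:\mathbb R^n\to I^n$ apply the semialgebraic homeomorphism $t\mapsto t/\sqrt{1+t^2}$ to each coordinate. Let $\mathcal S$ be the class of sets $X$ with $\tau(X)\in\Sigma$. By Lemma 5 and Proposition 8, $\mathcal S$ contains the semialgebraic sets and is closed under Boolean operations, products, coordinate permutations and projections.

The graph of $\tau$ over a bounded box is in $\Sigma$. Hence a bounded set belongs to $\mathcal S$ if and only if it belongs to $\Sigma$.

The graph of a function $f\in\mathcal A_{m,n,r}$ extended by $0$ is the union of the graph of $f$ and a semialgebraic set. By (G), it belongs to $\mathcal S$. Therefore every definable set belongs to $\mathcal S$.

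Conversely, every $\Lambda$-set is quantifier-free definable. Its closure is compact, so it is covered by finitely many boxes in whose orthants the sign descriptions hold. No parameters are needed, because the constant functions are in the language. It follows that every member of $\Sigma$, and hence every member of $\mathcal S$, is existentially definable.

Thus $\mathcal S$ is exactly the class of definable sets, and all of them are existentially definable. This is model completeness. The bounded definable sets are exactly the members of $\Sigma$. Finally, every definable set is homeomorphic to a member of $\Sigma$, so it has finitely many connected components by Lemma 5(b). This is o-minimality. ∎

## References

[BM] E. Bierstone and P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[DS] L. van den Dries and P. Speissegger, *The real field with convergent generalized power series*, Trans. Amer. Math. Soc. 350 (1998), 4377–4421.

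[G1] R. Guénet, *A quasianalytic class with weakly smooth germs*, arXiv:2501.17583.

[G2] R. Guénet, *Generalized quasianalytic algebras with weakly smooth germs generate o-minimal structures*, arXiv:2503.09425.

[LR] O. Le Gal and J.-P. Rolin, *An o-minimal structure which does not admit $C^\infty$ cellular decomposition*, Ann. Inst. Fourier 59 (2009), 543–562.

[N] K. J. Nowak, *Quantifier elimination in quasianalytic structures via non-standard analysis*, arXiv:1405.2840.

[R] A. Rambaud, *Quasi-analyticité, o-minimalité et élimination des quantificateurs*, C. R. Math. Acad. Sci. Paris 343 (2006), 1–4.

[RS] J.-P. Rolin and T. Servi, *Quantifier elimination and rectilinearization theorem for generalized quasianalytic algebras*, Proc. London Math. Soc. 110 (2015), 773–825; arXiv:1303.3724.

[RSW] J.-P. Rolin, P. Speissegger and A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. 16 (2003), 751–777.

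[S] A. Sard, *The measure of the critical values of differentiable maps*, Bull. Amer. Math. Soc. 48 (1942), 883–890.

[W] A. J. Wilkie, *A theorem of the complement and some new o-minimal structures*, Selecta Math. (N.S.) 5 (1999), 397–421.
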